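\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\Ac{{\cal A}}
\def\Cc{{\cal C}}
\def\Ec{{\cal E}}
\def\Fc{{\cal F}}
\def\Hc{{\cal H}}
\def\Ic{{\cal I}}
\def\Jc{{\cal J}}
\def\Kc{{\cal K}}
\def\Lc{{\cal L}}
\def\Oc{{\cal O}}
\def\Qc{{\cal Q}}
\def\Uc{{\cal U}}
\def\vrm{{\rm v}}
\def\Tr{{\rm Tr}}
\def\Ent{{\rm Ent}}
\def\dx{\partial_{x}}
\def\dxx{\partial^{2}_{xx}}

\begin{document}

\title{Hedging of covered options with general linear market impact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exponential utility indifference price of a covered European option in a multi-asset market with linear price impact. The decay kernel is arbitrary, and the hedge may affect the payoff. When the unaffected price is a Brownian motion, we prove that the price is given exactly by the fully non-linear equation that Bouchard, Loeper and Zou obtained for almost sure hedging under permanent impact. Its impact coefficient is the cost of a deterministic optimal execution problem, and the optimal hedge is a superposition of optimal execution schedules. Finally, we show how the same equation arises for large positions under local volatility.
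\end{abstract}

\section*{Introduction}

Following \cite{AL,Loe}, Bouchard, Loeper and Zou \cite{BLZ17} considered a market in which buying $\delta$ shares moves the price permanently by $f\delta$. They studied \emph{covered} options, for which the initial and final hedges are exchanged with the buyer at market value. They proved that the almost sure super-hedging price solves
$$
-\partial_t v-\frac12\,\frac{\sigma^2\,\dxx v}{1-f\,\dxx v}=0, \eqno{(\star)}
$$
subject to a gamma constraint.

The models used for order execution are different. They charge for the speed of trading \cite{AC}, or let the impact decay exponentially \cite{OW} or, as the data suggest, like a power of time \cite{BGPW,Gat}. A charge on speed makes super-hedging prohibitively expensive \cite{GR}, so one turns to utility-based prices. The position then becomes an additional state variable. For a power-law kernel, so does the whole trading history. If the hedge moves the payoff, convexity is lost as well. One may therefore ask whether $(\star)$ says anything about these markets, and what $f$ should then be.

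We show that $(\star)$ is their exact pricing equation when the utility is exponential and the unaffected price is a Brownian motion. Let $\frac12 z\cdot f(t)z$ be the smallest risk-adjusted cost at which an unwanted position $z$ can be managed between $t$ and maturity. This is a deterministic quadratic problem which does not involve the option. We prove the following, for any Lipschitz payoff, any number of assets and any integrable kernel.
\begin{itemize}
\item In the absence of profitable manipulation, the indifference price is the value of the control problem associated with $(\star)$ for this $f$ (Theorem \ref{thm: price}). Two markets with the same execution cost thus give the same price to every option.
\item With a temporary impact and $f>0$, the price is a classical solution of $(\star)$, and the bound $\dxx v<f^{-1}$ holds without being imposed. The unique optimal strategy executes each variation of the delta of $(\star)$ along its own optimal execution schedule (Theorem \ref{thm: hedge}).
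\end{itemize}
No limit is taken in these statements. They follow from a pathwise identity, which requires neither convexity nor a Markovian structure.

Under local volatility, our results concern large positions (Theorem \ref{thm: locvol}). Asymptotically, the price lies between the values associated with $(\star)$ without and with a gamma constraint. It converges to the former when $(\star)$ has a smooth solution for which the constraint does not bind. For one asset and the models of \cite{AC} or \cite{OW}, it converges for all Lipschitz payoffs. For general kernels and a binding constraint, we do not identify the limit.

The closest earlier work is that of Dolinsky and Moshe \cite{DM}, see also \cite{DD}. For the Bachelier model with purely temporary impact, they computed the limit of the price as the impact vanishes and the risk aversion explodes, a scaling that goes back to \cite{BS}. Their limit has the shifted form \eqref{eq: pxy}, which we show to be exact and valid for all kernels. For fixed parameters, the Almgren--Chriss model has been treated through a Hamilton--Jacobi--Bellman equation in price and position \cite{GP,EN}, and solved explicitly for a quadratic payoff \cite{Dol}. General kernels have been studied for linear-quadratic execution and investment problems \cite{GSS,AJNT}. On the side of almost sure hedging, the control problem behind $(\star)$ appears in \cite{Loe,BLSZ,BT}, and uncovered options are treated in \cite{BLZ16,BB,ISB}.

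We borrow several tools. The change of measure is the one used in \cite{SST} to show that optimal liquidation is deterministic under exponential utility. Factorization along a chain of projections is classical \cite{GK}, and Legendre transforms were applied to $(\star)$ in \cite{Loe}. The lower bound of Section \ref{sec: lower} adapts a construction of \cite{DM}. If no rebalancing is possible, our price formula amounts to a known representation of the Gaussian relative entropy, see \cite{EM}.

\vspace{3mm}
\noindent{\bf General notations.} $W$ is a $d$-dimensional Brownian motion on the Wiener space $(\Omega,\Fc_T,\P)$, with augmented filtration $(\Fc_t)_{t\le T}$. For vectors or matrices, $z\cdot z':=\Tr[z^\top z']$ and $|z|^2:=z\cdot z$. We set $|z|^2_\Gamma:=z\cdot \Gamma z$ for any symmetric $\Gamma$, positive or not. Symmetric matrices are ordered as quadratic forms. The constants $c,C>0$ may change from line to line.

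\section{Model and hedging problem}

We describe the market, introduce the execution problem that defines $f$, and state the exact results.

\subsection{Impact rule and trading dynamics}

The unaffected price is $S=x+\sigma W$, and $\Sigma:=\sigma\sigma^\top$ is invertible. The interest rate is zero. The trader holds $Y=y+\int_0^\cdot u_sds$ shares. Here $y\in\R^d$, and $u$ belongs to the set $\Ac$ of progressively measurable processes such that $\int_0^T|u_t|^2dt$ is essentially bounded.

The impact is described by a symmetric matrix $\Lambda\ge0$ and two kernels
$$
G\in L^1([0,T];\R^{d\times d}),\qquad H\in L^\infty([0,T];\R^{d\times d}).
$$
Trades at time $t$ are executed at the price $S_t+\frac12\Lambda u_t+\int_0^tG(t-s)u_sds$. Their total cost in excess of the unaffected price is
\begin{equation}\label{eq: cost}
\Cc(u):=\int_0^T u_t\cdot\Big(\frac12\Lambda u_t+\int_0^tG(t-s)u_sds\Big)dt .
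\end{equation}
The option is settled, and the final position is valued, at the price
$$
X_T:=S_T+\ell(u),\qquad \ell(u):=\int_0^TH(T-s)u_sds .
$$
For a bounded kernel, $H=G$ means settlement at the impacted price. A constant $H$ retains only a permanent component, and $H=0$ means settlement at the unaffected price.

The payoff is $g(X_T)$, where $g$ is $L$-Lipschitz. Since the option is covered, the premium is received as $y$ shares, valued at $x$, plus cash. By integration by parts, the trader's final wealth is the premium minus
$$
\Xi(y,u):=g(X_T)-\int_0^TY_t\cdot dS_t+\Cc(u)-Y_T\cdot\ell(u).
$$
Given a risk aversion $A>0$, we define
$$
p(x,y):=\inf_{u\in\Ac}\frac1A\log\E\big[e^{A\,\Xi(y,u)}\big],\qquad p(x):=\inf_{y\in\R^d}p(x,y).
$$
Under condition (N) below, $p(x)=0$ when $g=0$. Hence $p(x)$ is the indifference price of the covered option.

\subsection{The execution cost matrix}

Let $\Hc:=L^2([0,T];\R^d)$, and let $\Hc_t$ be the subspace of functions that vanish on $[0,t]$. For $z\in\R^d$ and $u\in\Hc_t$, set $Z:=z+\int_0^\cdot u_sds$ and
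$$
\Ec_t(z,u):=\Cc(u)-Z_T\cdot\ell(u)+\frac A2\int_t^T|Z_s|^2_\Sigma\, ds .
$$
This is the certainty equivalent loss of a trader who has sold no option, holds $z$ at time $t$ and follows the deterministic schedule $u$. The \emph{execution cost matrix} is the symmetric matrix $f(t)$ defined by
\begin{equation}\label{eq: def f}
\frac12|z|^2_{f(t)}:=\inf_{u\in\Hc_t}\Ec_t(z,u).
\end{equation}
It is well defined, with $f(T)=0$, under either of the following conditions.
\begin{itemize}
\item[(N)] $\Ec_t(z,u)\ge0$ for all $t\le T$, $z\in\R^d$ and $u\in\Hc_t$.
\item[(C)] $\Lambda>0$, and $\Ec_0(0,u)>0$ for all $u\in\Hc\setminus\{0\}$.
\end{itemize}

\begin{remark}
Condition {\rm (N)} excludes profitable manipulation, and it cannot be dispensed with. If $\Ec_t(z,u)<0$, the strategy $(nz,nu)$ started at $t$ has a certainty equivalent loss $n^2\Ec_t(z,u)+O(n)$, by the Cameron--Martin formula. Every covered option sold at $t$ then has price $-\infty$. If $H=0$ and $\Cc\ge0$, then {\rm (N)} holds. If in addition $\Lambda>0$, then {\rm (C)} holds and $f>0$ on $[0,T)$.
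\end{remark}

The next result, proved in Section \ref{sec: exec}, defines the operator that turns a target position into a trading rate.

\begin{proposition}\label{prop: exec}
Under {\rm (C)}, the infimum in \eqref{eq: def f} is attained at a unique point $-k_tz$, where $k_t:\R^d\to\Hc_t$ is linear. The map $f$ is Lipschitz. The operator defined on step functions, with $0=t_0<\dots<t_n=T$, by
$$
\Ic\Big(\sum_{i<n}q_i\1_{(t_i,t_{i+1}]}\Big):=k_0q_0+\sum_{0<i<n}k_{t_i}(q_i-q_{i-1})
$$
extends to a bounded operator on $\Hc$. The restriction of $\Ic q$ to $[0,t]$ depends only on that of $q$.
\end{proposition}

In words, each variation of the target $q$ launches the schedule that is optimal for it, and $\Ic q$ is the sum of these schedules.

\subsection{Hedging equation and optimal strategy}

With $d$ assets, equation $(\star)$ reads
\begin{equation}\label{eq: pde}
-\partial_tv-\frac12\Tr\big[\Sigma\,\dxx v\,(I-f\,\dxx v)^{-1}\big]=0\ \mbox{ on }[0,T)\times\R^d,\quad v(T,\cdot)=g .
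\end{equation}
If $f>0$ and $\Gamma<f^{-1}$ is symmetric, then
\begin{equation}\label{eq: hamiltonian}
\Tr\big[\Sigma\,\Gamma(I-f\Gamma)^{-1}\big]=\max_{\alpha\in\R^{d\times d}}\big\{|\alpha|^2_\Gamma-|\alpha-\sigma|^2_{f^{-1}}\big\},
\end{equation}
and the maximum is attained at $\alpha=(I-f\Gamma)^{-1}\sigma$. Writing $\alpha=\sigma+f\theta$, we see that \eqref{eq: pde} is the Hamilton--Jacobi--Bellman equation of
$$
\vrm[f](x):=\sup_\theta\E\Big[g\Big(x+\int_0^T(\sigma+f(t)\theta_t)dW_t\Big)-\frac12\int_0^T|\theta_t|^2_{f(t)}dt\Big].
$$
The supremum is over square integrable, progressively measurable, matrix-valued processes. It makes sense for any bounded measurable $f\ge0$.

\begin{theorem}\label{thm: price}
Under {\rm (N)}, $p(x)=\vrm[f](x)$ for all $x\in\R^d$, where $f$ is the execution cost matrix \eqref{eq: def f}.
\end{theorem}

To describe the hedge, assume (C) and let $w$ be the solution with bounded gradient of the semilinear equation
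\begin{equation}\label{eq: w}
\partial_tw+\frac12\Tr[\Sigma\,\dxx w]-\frac12\,\dx w\cdot\dot f(t)\,\dx w=0,\qquad w(T,\cdot)=g,
\end{equation}
see Lemma \ref{lem: w} in the Appendix.

\begin{theorem}\label{thm: hedge}
Assume {\rm (C)}.

\noindent{\rm (i)} For all $x,y\in\R^d$,
\begin{equation}\label{eq: pxy}
p(x,y)=w\big(0,x-f(0)y\big)+\frac12|y|^2_{f(0)} .
\end{equation}
The optimal $u\in\Ac$ is unique. It is given by the unique solution of
\begin{equation}\label{eq: loop}
\begin{gathered}
u=\Ic q-k_0y,\qquad q_t=\dx w(t,\xi_t),\\
\xi_t=S_t-f(0)y+\int_0^t\big(A\Sigma(Y_s-q_s)-\dot f(s)q_s\big)ds .
\end{gathered}
\end{equation}
{\rm (ii)} Suppose also that $f>0$ on $[0,T)$. Then
$$
v(t,x):=\min_{y\in\R^d}\Big\{w\big(t,x-f(t)y\big)+\frac12|y|^2_{f(t)}\Big\}
$$
is continuous on $[0,T]\times\R^d$. On $[0,T)\times\R^d$, it is a classical solution of \eqref{eq: pde} and satisfies $\dxx v<f^{-1}$. We have $p(x)=v(0,x)$, and the optimal initial position is $y=\dx v(0,x)$. For this $y$, the process $\hat X:=\xi+fq$ goes from $x$ to $X_T$, and, on $[0,T)$, $q=\dx v(\cdot,\hat X)$ and
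\begin{equation}\label{eq: virtual}
\begin{aligned}
d\hat X_t&=dS_t+f(t)\,dq_t+A\Sigma(Y_t-q_t)dt,\\
dv(t,\hat X_t)&=q_t\cdot d\hat X_t+\tfrac12\Tr\big[f(t)\,d\langle q\rangle_t\big].
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}[Link with almost sure hedging]
Up to a drift, \eqref{eq: virtual} is the price and wealth dynamics of \cite{BLZ17}, for the position $q$ and the permanent impact $f(t)$. The trader thus replicates the option exactly in a fictitious market of that type, and passes the resulting orders to the real market through $\Ic$. No face-lift of $g$ is needed, because $f(T)=0$.
\end{remark}

\begin{remark}[Monotonicity in the execution cost]
By Lemma \ref{lem: stab} below, the price is non-decreasing in $f$. An error $\eta$ on $f$, in the uniform operator norm, changes it by at most $L^2\eta/2$. To price options, it is therefore enough to estimate execution costs; the kernel itself need not be known.
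\end{remark}

\section{Exact characterization of the price}

The proofs of Theorems \ref{thm: price} and \ref{thm: hedge} have four steps.
\begin{enumerate}
\item We use $\Ec_0(0,\cdot)$ to define a scalar product. The optimal schedules become orthogonal projections, and $\Ic$ becomes an isometry for a weight computed from $f$.
\item We decompose the loss of an arbitrary strategy into the candidate value, the logarithm of a density, and a square. This gives Theorem \ref{thm: hedge}(i).
\item We prove that $\dxx w>-f^{-1}$, which allows us to pass from \eqref{eq: w} to \eqref{eq: pde} by a Legendre transform.
\item We remove the temporary impact by a stability argument.
\end{enumerate}
Condition (C) is in force until Section \ref{sec: conclusion}.

\subsection{The execution problem}\label{sec: exec}

\begin{proof}[Proof of Proposition \ref{prop: exec}]
{\bf a.} We have $2\Ec_0(0,u)=\int_0^Tu\cdot(\Lambda+\Kc)u\,dt$ for a self-adjoint integral operator $\Kc$. Its kernel is the sum of a bounded function and of $\tilde G(t-s)$, where $\tilde G(t):=G(t)$ and $\tilde G(-t):=G(t)^\top$ for $t>0$. By truncating $\tilde G$, we can write $\Kc=\Kc_1+\Kc_2$, where $\Kc_2$ has a bounded kernel and $\Kc_1$ is a convolution with a function of arbitrarily small $L^1$ norm. In particular $\Kc$ is compact. By (C) and the Fredholm alternative, the non-negative operator $\Lambda+\Kc$ is invertible. Hence
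$$
\|u\|^2:=2\Ec_0(0,u)
$$
defines an equivalent Hilbert norm on $\Hc$. Its scalar product $\langle\cdot,\cdot\rangle$ is used for trading rates from now on.

\noindent{\bf b.} Let $k_0:\R^d\to\Hc$ be the linear map whose adjoint is
\begin{equation}\label{eq: k0}
k_0^*u=A\Sigma\int_0^T\!\!\int_0^tu_s\,ds\,dt-\ell(u).
\end{equation}
Let $\pi_t$ be the orthogonal projection with kernel $\Hc_t$, and set $k_t:=(I-\pi_t)k_0$. We have $\pi_0=0$, $\pi_T=I$ and $\pi_s\pi_t=\pi_{s\wedge t}$. Moreover, $\pi_tu=\pi_tu'$ if and only if $u=u'$ on $[0,t]$. For $u\in\Hc_t$,
$$
\Ec_t(z,u)=\frac12\|u\|^2+\langle k_tz,u\rangle+\frac{A(T-t)}2|z|^2_\Sigma .
$$
Completing the square gives
\begin{equation}\label{eq: square}
\Ec_t(z,u)=\frac12\|u+k_tz\|^2+\frac12|z|^2_{f(t)},\qquad f(t)=A(T-t)\Sigma-k_t^*k_t .
\end{equation}
This proves the first assertion, and shows that
$$
N(t):=k_0^*\pi_tk_0=f(t)-f(0)+At\Sigma .
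$$

\noindent{\bf c.} The function $\hat u:=k_tz$ solves $(\Lambda+\Kc_1)\hat u=b-\Kc_2\hat u$ on $[t,T]$, where $b(s):=A(T-s)\Sigma z-H(T-s)^\top z$. Since $\|\hat u\|\le\|k_0z\|$, the right-hand side is bounded by $C|z|$. Choose $\Kc_1$ so that $\Lambda^{-1}\Kc_1$ has norm at most $1/2$ on $L^2([t,T])$ and on $L^\infty([t,T])$, for all $t$. The Neumann series then gives $|k_tz|\le C|z|$ a.e., uniformly in $t$.

For $s<t$, $k_tz$ is the projection of $k_sz$ on $\Hc_t$, and $\1_{(t,T]}k_sz\in\Hc_t$. Therefore
$$
|z|^2_{N(t)-N(s)}=\|k_sz-k_tz\|^2\le\|\1_{[s,t]}k_sz\|^2\le C(t-s)|z|^2 .
$$
Thus $N$ and $f$ are Lipschitz.

\noindent{\bf d.} For a step function, $\Ic q=\sum_i(\pi_{t_{i+1}}-\pi_{t_i})k_0q_i$ is a sum of orthogonal terms. Hence
\begin{equation}\label{eq: isometry}
\|\Ic q\|^2=\int_0^T|q_t|^2_{\dot N(t)}dt,\qquad \pi_t\Ic q=\Ic(q\1_{[0,t]}).
\end{equation}
The first identity shows that $\Ic$ extends to $\Hc$, and both identities are preserved. The second one gives the last assertion.
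\end{proof}

Define $\Ic^*$ by $\int_0^Tq\cdot\Ic^*e\,dt=\langle\Ic q,e\rangle$. Since $\Ic(z\1_{[0,t]})=\pi_tk_0z$, and by \eqref{eq: isometry},
\begin{equation}\label{eq: adjoint}
k_0^*\pi_te=\int_0^t(\Ic^*e)_sds,\qquad \Ic^*\Ic q=\dot Nq=(\dot f+A\Sigma)q .
\end{equation}

\subsection{A pathwise identity and verification}

To any $(y,u)\in\R^d\times\Ac$, we associate $e:=u+k_0y$ and
\begin{equation}\label{eq: xi}
\xi_t:=S_t-f(0)y+A\Sigma\int_0^tY_sds-k_0^*\pi_te,\qquad q_t:=\dx w(t,\xi_t).
\end{equation}
The process $\xi$ is adapted, because $\pi_tu$ depends only on $u\1_{[0,t]}$. By \eqref{eq: adjoint}, it is a continuous semimartingale.

\begin{proposition}\label{prop: identity}
Let $p_\circ$ be the right-hand side of \eqref{eq: pxy}. Then $\xi_T=X_T$ and
\begin{equation}\label{eq: identity}
\Xi(y,u)=p_\circ+\int_0^T(q-Y)\cdot dS-\frac A2\int_0^T|q-Y|^2_\Sigma\,dt+\frac12\|e-\Ic q\|^2 .
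\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq: k0} and \eqref{eq: square},
$$
\xi_T=S_T+\ell(u)+\big(AT\Sigma-k_0^*k_0-f(0)\big)y=X_T .
$$
Apply It\^o's formula to $w(\cdot,\xi)$ on $[0,T-\delta]$, and let $\delta\to0$. This is possible since $w$ is continuous and $q$ is bounded. By \eqref{eq: w}, \eqref{eq: isometry} and \eqref{eq: adjoint},
\begin{align*}
g(X_T)={}&w(0,\xi_0)+\int_0^Tq\cdot dS+A\int_0^T\Big(q\cdot\Sigma Y-\frac12|q|^2_\Sigma\Big)dt\\
&-\langle\Ic q,e\rangle+\frac12\|\Ic q\|^2 .
\end{align*}
On the other hand, \eqref{eq: square} with $t=0$ reads
$$
\Cc(u)-Y_T\cdot\ell(u)=\frac12\|e\|^2+\frac12|y|^2_{f(0)}-\frac A2\int_0^T|Y|^2_\Sigma\,dt .
$$
Adding the two equalities and subtracting $\int_0^TY\cdot dS$ gives \eqref{eq: identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: hedge}(i)]
Since $q-Y$ is bounded, the stochastic exponential of $A\int(q-Y)\cdot dS$ is the density of a probability measure $\Q\sim\P$. By \eqref{eq: identity},
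$$
\E\big[e^{A\,\Xi(y,u)}\big]=e^{Ap_\circ}\,\E^\Q\big[e^{\frac A2\|e-\Ic q\|^2}\big]\ge e^{Ap_\circ}.
$$
Equality holds if and only if $e=\Ic q$ a.s. By \eqref{eq: adjoint}, this condition together with \eqref{eq: xi} is equivalent to \eqref{eq: loop}.

It remains to solve \eqref{eq: loop}, which we do path by path. On $[0,T-\delta]$, $\dx w$ is Lipschitz in space. By Proposition \ref{prop: exec}, the pairs $(q,Y)$ and $(q',Y')$ computed from two continuous paths $\xi$ and $\xi'$ satisfy
$$
|q_t-q'_t|+|Y_t-Y'_t|\le C_\delta\sup_{s\le t}|\xi_s-\xi'_s|,\qquad t\le T-\delta .
$$
Picard iteration gives a unique solution on $[0,T-\delta]$, and it is adapted. Since $|q|\le L$ and $\Ic$ is bounded, the solution extends to $[0,T]$, and $u\in\Ac$.
\end{proof}

\begin{remark}[Liquidation costs]
The same proof applies if a charge $\frac12|Y_T|^2_\Upsilon$, with $\Upsilon\ge0$, is added to $\Xi$. Add $|\int_0^Tu\,dt|^2_\Upsilon$ to $\|u\|^2$, and define $k_t$ and $f$ by \eqref{eq: k0}, projection, and the second formula in \eqref{eq: square}. Let $u^y$ minimize $\Ec_0(y,u)+\frac12|Y_T|^2_\Upsilon$, with minimum $c(y)$ and position $Y^y$. Taking $e:=u-u^y$, one finds
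$$
p(x,y)=w\Big(0,\,x+\ell(u^y)-A\Sigma\int_0^TY^y_tdt\Big)+c(y),
$$
and the optimal rate is $u^y+\Ic q$.
\end{remark}

\subsection{The fully non-linear equation}

Assume in this subsection that $f>0$ on $[0,T)$. Set $\Theta:=\dxx w$ and
$$
\Lc:=\partial_t+\frac12\Tr[\Sigma\,\dxx]-(\dot f\,\dx w)\cdot\dx .
$$
This is the generator of
\begin{equation}\label{eq: zeta}
d\zeta_s=\sigma dW_s-\dot f(s)\,\dx w(s,\zeta_s)ds .
\end{equation}
Differentiating \eqref{eq: w} gives $\Lc\,\dx w=0$ and $\Lc\Theta=\Theta\dot f\Theta$.

\begin{lemma}\label{lem: convex}
The matrix $P:=f^{-1}+\Theta$ is uniformly positive definite on $[0,t']\times\R^d$, for each $t'<T$.
\end{lemma}

\begin{proof}
We have $f(t)\le C(T-t)I$, while $|\Theta(t,\cdot)|\le C(T-t)^{-1/2}$ by Lemma \ref{lem: w}. Increasing $t'$ if necessary, we may thus assume that $P(t',\cdot)\ge I$. Next,
$$
\Lc P=\Theta\dot f\Theta-f^{-1}\dot ff^{-1}=\Psi^\top P+P\Psi,\qquad \Psi:=\tfrac12\dot f\,(\Theta-f^{-1}),
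$$
and $\Psi$ is bounded on $[0,t']\times\R^d$. Start \eqref{eq: zeta} from $(t,x)$, and let $\dot z_s=-\Psi(s,\zeta_s)z_s$ with $z_t=z$. Then $z_s\cdot P(s,\zeta_s)z_s$ is a bounded martingale on $[t,t']$. Hence $z\cdot P(t,x)z\ge\E|z_{t'}|^2\ge c|z|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: hedge}(ii)]
{\bf a.} For $t<T$, $v(t,x)$ is the minimum of $\xi\mapsto w(t,\xi)+\frac12|x-\xi|^2_{f(t)^{-1}}$. This map is strongly convex by Lemma \ref{lem: convex}. Its minimizer $\xi(t,x)$ is characterized by
\begin{equation}\label{eq: legendre}
x=\xi+f(t)\,\dx w(t,\xi),
\end{equation}
and it is continuous in $(t,x)$ and smooth in $x$. Evaluating the derivatives of $w$ at $(t,\xi(t,x))$, we obtain
$$
\dx v=\dx w,\qquad \dxx v=\Theta(I+f\Theta)^{-1}=f^{-1}-f^{-1}P^{-1}f^{-1}<f^{-1}.
$$
In particular,
\begin{equation}\label{eq: hessians}
(I-f\dxx v)^{-1}=I+f\Theta,\qquad \dxx v\,(I-f\dxx v)^{-1}=\Theta .
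\end{equation}
The function $v(\cdot,x)$ is locally Lipschitz on $[0,T)$. At each of its points of differentiability that is a Lebesgue point of $\dot f$, the envelope theorem and \eqref{eq: w} give
$$
\partial_tv=\partial_tw-\tfrac12\,\dx w\cdot\dot f\,\dx w=-\tfrac12\Tr[\Sigma\Theta].
$$
The right-hand side is continuous. Hence $v\in C^{1,2}$, and \eqref{eq: hessians} yields \eqref{eq: pde}. Continuity at $T$ follows from $0\le w-v\le L^2|f(t)|/2$.

\noindent{\bf b.} By \eqref{eq: pxy}, $p(x)=v(0,x)$, and the optimal $y$ is $\dx v(0,x)$. For this $y$ we have $q_0=y$, so that $\hat X_0=x$. Since $f(T)=0$, $\hat X_t\to\xi_T=X_T$ as $t\to T$. By \eqref{eq: legendre}, $q=\dx v(\cdot,\hat X)$. The first line of \eqref{eq: virtual} follows from \eqref{eq: loop}. The volatilities of $q$ and $\hat X$ are $\Theta\sigma$ and $\sigma+f\Theta\sigma$. By \eqref{eq: hessians}, the latter is the maximizer in \eqref{eq: hamiltonian}. The second line now follows from It\^o's formula and \eqref{eq: pde}.
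\end{proof}

\subsection{Conclusion of the proof}\label{sec: conclusion}

\begin{lemma}\label{lem: stab}
Let $f,f'\ge0$ be bounded measurable matrix-valued maps, and let $\eta>0$ and $h\in(0,T)$.

\noindent{\rm (i)} If $f\le f'+\eta I$, then $\vrm[f]\le\vrm[f']+L^2\eta/2$.

\noindent{\rm (ii)} If $f^h(t):=f(t+h)\1_{\{t+h\le T\}}$, then $\vrm[f^h]\le\vrm[f]+2L|\sigma|\sqrt h$.
\end{lemma}

\begin{proof}
(i) Given $\theta$, set $\theta':=(f'+\eta I)^{-1}f\theta$. Then $f\theta=f'\theta'+\eta\theta'$. Since $f(f'+\eta I)^{-1}f\le f$, we also have $|\theta'|^2_{f'}+\eta|\theta'|^2\le|\theta|^2_f$. Let $r^2:=\E\int_0^T|\theta'|^2dt$. The reward of $(f,\theta)$ exceeds that of $(f',\theta')$ by at most $L\eta r-\eta r^2/2\le L^2\eta/2$.

(ii) Given a control $\theta$ for $f^h$, use $\theta_{t-h}(W_{h+\cdot}-W_h)\1_{\{t\ge h\}}$ for $f$. The expected penalties are equal. The terminal values have the same law once an increment of $\sigma W$ over an interval of length $h$ is removed from each.
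\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: price}]
{\bf a.} First assume (C) and $f>0$ on $[0,T)$. For any $\theta$, let $M:=x+\int_0^\cdot(\sigma+f\theta)dW$. By \eqref{eq: pde}, \eqref{eq: hamiltonian} and $|\dx v|\le L$, the process $v(\cdot,M)-\frac12\int_0^\cdot|\theta|_f^2dt$ is a supermartingale on $[0,T)$. Letting $t\to T$ gives $\vrm[f](x)\le v(0,x)$.

Conversely, start \eqref{eq: zeta} from $\xi(0,x)$. Then $\dx w(\cdot,\zeta)$ is a bounded martingale, so that its volatility $\theta:=\Theta(\cdot,\zeta)\sigma$ is square integrable. For this control, $M=\zeta+f\dx w(\cdot,\zeta)$. By \eqref{eq: legendre} and \eqref{eq: hessians}, the supermartingale above is then a martingale. Hence $\vrm[f](x)=v(0,x)=p(x)$.

\noindent{\bf b.} Now assume only (N). Replace $\Lambda$ by $\Lambda+\delta I$, and denote the corresponding objects by $p_\delta$ and $f_\delta$. Condition (C) holds. Moreover $f_\delta>0$ on $[0,T)$, because the infimum in \eqref{eq: def f} is attained, and a zero value forces $u=0$ and then $z=0$. Thus $p_\delta(x)=\vrm[f_\delta](x)$. Exchanging infima shows that $p_\delta(x)\downarrow p(x)$ and $f_\delta(t)\downarrow f(t)$ as $\delta\downarrow0$.

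The maps $f(t)+At\Sigma$ and $f_\delta(t)+At\Sigma$ are non-decreasing in $t$, since they are obtained by minimizing a fixed functional over the decreasing spaces $\Hc_t$. Let $h=T/n$. For small $\delta$, we have $f_\delta\le f+hI$ at all multiples of $h$. By monotonicity, $f_\delta\le f^h+hI+Ah\Sigma$ on $[0,T]$. Lemma \ref{lem: stab} then gives
$$
\vrm[f]\le\vrm[f_\delta]\le\vrm[f]+C\sqrt h .
$$
We conclude by letting $\delta\to0$ and then $n\to\infty$.
\end{proof}

\section{Adding a local volatility}\label{sec: locvol}

We now let $dS=\sigma(S)dW$ with $S_0=x$, where $\sigma$ is Lipschitz and $\sigma,\sigma^{-1}$ are bounded. We fix a matrix $\bar\Sigma\ge\Sigma(\cdot):=\sigma\sigma^\top$, and take $H=0$.

\subsection{The large position limit}

Let $\Uc$ be the set of compactly supported elements of $L^2(\R_+;\R^d)$. The kernel $G$ is locally integrable on $\R_+$, and $\Cc$ is defined on $\Uc$ by \eqref{eq: cost} with $T=\infty$. Writing $\hat u(\omega):=\int e^{-i\omega t}u_tdt$, we assume that
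\begin{equation}\label{eq: spectral}
\Cc(u)=\frac1{4\pi}\int_\R\hat u^*K\hat u\,d\omega,\qquad \frac c{1+\omega^2}I\le K(\omega)\le C(1+\omega^{-2})I,
\end{equation}
for a locally integrable Hermitian function $K$. This covers temporary impact, exponential kernels, power laws and their sums, see Section \ref{sec: examples}.

Let $p^\eps(x)$ and $\Cc^\eps$ be the price and the cost for the parameters
$$
\big(A/\eps,\ \eps\Lambda,\ G(\cdot/\eps)\big).
$$
Equivalently, $p^\eps$ is the unit price of $1/\eps$ options, for the risk aversion $A$ and the impact $(\eps^2\Lambda,\eps G(\cdot/\eps))$. An execution now takes a time of order $\eps$.

For a positive definite matrix $\Sigma$ and $r\in(0,\infty]$, set
$$
\Jc_r(z,u;\Sigma):=\Cc(u)+\frac A2\int_0^r\Big|z+\int_0^tu_sds\Big|^2_\Sigma dt ,
$$
and let $\frac12|z|^2_{f_r(\Sigma)}$ be its infimum over the $u\in\Uc$ supported in $[0,r]$. These matrices are bounded in $r$: use $u=0$ if $r\le1$, and $u=-z\1_{[0,1]}$ otherwise. We define
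$$
f(x):=f_\infty(\Sigma(x)),
$$
and fix a matrix $\bar\gamma>0$ such that $f_r(\bar\Sigma)\le\bar\gamma^{-1}$ for all $r\in(0,\infty]$. Finally, let
$$
\vrm_{\bar\gamma}(x):=\sup\E\Big[g(M_T)-\frac12\int_0^T\big(|\alpha_t-\sigma(M_t)|^2_{f(M_t)^{-1}}+|\beta_t|^2_{\bar\gamma}\big)dt\Big],
$$
where $M=x+\int_0^\cdot\alpha\,dB+\int_0^\cdot\beta\,dB'$. The supremum is over all filtered spaces carrying a $2d$-dimensional Brownian motion $(B,B')$, and all square integrable controls $(\alpha,\beta)$. Let $\vrm(x)$ be the same value with $\beta=0$. By \eqref{eq: hamiltonian}, the Hamilton--Jacobi--Bellman equation of $\vrm$ is \eqref{eq: pde} with the coefficients $\Sigma(x)$ and $f(x)$. That of $\vrm_{\bar\gamma}$ carries the additional constraint $\dxx v\le\bar\gamma$, as in \cite{BLZ17}.

\begin{theorem}\label{thm: locvol}
For every Lipschitz payoff,
$$
\vrm(x)\le\liminf_{\eps\to0}p^\eps(x)\le\limsup_{\eps\to0}p^\eps(x)\le\vrm_{\bar\gamma}(x).
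$$
Moreover, $p^\eps(x)\to\vrm(x)$ in each of the following cases.
\begin{itemize}
\item[\rm (i)] Equation \eqref{eq: pde} has a classical solution $v$, continuous up to $T$, with bounded gradient and $\dxx v\le\bar\gamma-\iota I$ for some $\iota>0$. In this case $\vrm=v(0,\cdot)$.
\item[\rm (ii)] $d=1$, $\sigma\in C^1$, and either $G=0$, or $\Lambda=0$ and $G(t)=\lambda e^{-\rho t}$.
\item[\rm (iii)] $d=1$, $\sigma$ is constant, and $G$ is convex and decreases to $0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem: convex kernel}
If $d=1$ and $G$ is convex and decreases to $0$, one can take $\bar\gamma=1/\sup f$. Indeed, $G(t)=\int(h-t)^+\nu(dh)$ for a measure $\nu\ge0$. Let $Z$ go from $1$ to $0$ with $\dot Z=u\in\Uc$, and extend it by $1$ on $\R_-$. Then
$$
2\Cc(u)=\Lambda\int u^2dt+\iint|Z_{t+h}-Z_t|^2dt\,\nu(dh).
$$
Truncation to $[0,1]$ and decreasing rearrangement are $L^2$ contractions that commute with translations. They therefore do not increase $\Jc_\infty$, and we may assume $u\le0$. Since $G\ge0$, stopping such a schedule at time $r$ lowers its cost. Hence $f_r\le f_\infty$.
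\end{remark}

\subsection{Execution over a long horizon}

\begin{lemma}\label{lem: long}
The maps $f$ and $f^{-1}$ are bounded and Lipschitz. For a fixed $\Sigma$, define $\frac12|z|^2_{\underline f_r}:=\inf_{u\in\Uc}\Jc_r(z,u;\Sigma)$. Then $\underline f_r\uparrow f_\infty(\Sigma)$ as $r\to\infty$. Moreover, $\frac12|z|^2_{f_\infty(\Sigma)}$ is the minimum over $Z\in L^2(\R_+;\R^d)$ of
$$
\Qc(Z):=\frac1{4\pi}\int_\R(i\omega\hat Z-z)^*K(i\omega\hat Z-z)\,d\omega+\frac A2\int_0^\infty|Z|^2_\Sigma\,dt .
$$
\end{lemma}

\begin{proof}
{\bf a.} The map $f_\infty$ is non-decreasing, and $f_\infty(\lambda\Sigma)\le\lambda f_\infty(\Sigma)$ for $\lambda\ge1$. Hence $f$ is bounded and Lipschitz. If $Z=z+\int_0^\cdot u$, then $z=\int_0^\infty e^{-t}(Z_t-u_t)dt$. Plancherel's formula, applied with $e^{-|t|}$, and \eqref{eq: spectral} give $|\int e^{-t}u_tdt|^2\le C\Cc(u)$. Thus $|z|^2\le C\Jc_\infty$, that is $f\ge cI$.

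\noindent{\bf b.} We claim that $\frac12|z|^2_{f_\infty(\Sigma)}\le\Qc(Z)$ whenever $\Qc(Z)<\infty$. Let $D:=Z-z(1-t)^+$ on $\R_+$, extended by $0$. The norm given by $\|D\|_*^2:=\int\hat D^*(I+\omega^2K)\hat D\,d\omega$ is finite. By dominated convergence, the convolutions of $D$ with mollifiers supported in $\R_+$ converge to $D$ in this norm. They belong to the Sobolev space $W^{1,2}(\R)$ and vanish on $\R_-$. Since $\|\cdot\|_*\le C\|\cdot\|_{W^{1,2}}$, we may further approximate them by compactly supported functions. For the resulting paths $Z$, we have $\Qc(Z)=\Jc_\infty(z,\dot Z;\Sigma)$, and the claim follows.

\noindent{\bf c.} Take $u^n\in\Uc$ with $\Jc_n(z,u^n;\Sigma)\to\frac12\lim_r|z|^2_{\underline f_r}$, and let $Z^n:=z+\int_0^\cdot u^n$. Along a subsequence, $Z^n\1_{[0,n]}$ converges weakly to some $Z$ in $L^2$, and $\hat u^n$ converges weakly in $L^2(K\,d\omega)$. By the lower bound on $K$, the latter space embeds continuously in the tempered distributions. Since $u^n$ tends to $\dot Z-z\delta_0$ in the sense of distributions, the limit of $\hat u^n$ is $i\omega\hat Z-z$. Weak lower semicontinuity gives
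$$
\Qc(Z)\le\tfrac12\lim_r|z|^2_{\underline f_r}\le\tfrac12|z|^2_{f_\infty(\Sigma)},
$$
and we conclude by b.
\end{proof}

We call \emph{profile} an element of $L^2([0,R];\R^{d\times d})$, extended by $0$. In the next lemma, the profiles $k$ describe trades and the profiles $\kappa$ describe adverse price moves.

\begin{lemma}\label{lem: profiles}
Let $\eta>0$. There exist $R>0$ and Borel maps $x\mapsto k^x$ and $x\mapsto\kappa^x$, whose values are finitely many profiles with integral $I$, such that, for all $x,z\in\R^d$ and $u\in\Uc$,
\begin{align}
\Jc_\infty(z,-k^xz;\Sigma(x))&\le\tfrac12|z|^2_{f(x)}+\eta|z|^2,\label{eq: k}\\
\int_0^R\Big(\kappa^x_tz\cdot\int_0^tu_sds+\frac{|\kappa^x_tz|^2_{\Sigma(x)^{-1}}}{2A}\Big)dt-\Cc(u)&\le\tfrac12|z|^2_{f(x)^{-1}}+\eta|z|^2.\label{eq: kappa}
\end{align}
There is also a bounded Borel family of profiles $(\bar k^r)_{r>0}$, supported in $[0,r\wedge R]$ and with integral $I$ for $r\ge R$, such that
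\begin{equation}\label{eq: kbar}
\Jc_r(z,-\bar k^rz;\bar\Sigma)\le\tfrac12|z|^2_{\bar\gamma^{-1}}+\eta|z|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The range of $\Sigma(\cdot)$ is relatively compact among positive definite matrices. For a fixed profile, both sides of \eqref{eq: k} and \eqref{eq: kappa} are continuous in $\Sigma$, uniformly in $u$ and $|z|=1$. It is thus enough to treat one matrix $\Sigma$.

For \eqref{eq: k}, take almost optimal schedules for the basis vectors as columns. The excess cost is a non-negative quadratic form in $z$ with small trace, so it is small. The same argument gives \eqref{eq: kbar} for $r\ge R$, and for $r$ in a fine finite grid of $[0,R]$. For the other values of $r$, we delay the profile of the preceding grid point so that its horizon ends at $r$.

For \eqref{eq: kappa}, take $R$ so large that $\underline f_R^{-1}\le f_\infty(\Sigma)^{-1}+\eta I$. For $z'\in\R^d$ and $u\in\Uc$,
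$$
|z\cdot z'|^2\le|z|^2_{\underline f_R^{-1}}\;2\Jc_R(z',u;\Sigma).
$$
Let $\bar\Uc$ be the completion of $\Uc$ for the scalar product given by $(u,u)=2\Cc(u)$. By the Riesz theorem, there exist $\varphi\in\bar\Uc$ and $\mu\in L^2([0,R];\R^d)$, linear in $z$, such that, for all $(z',u)$,
\begin{gather*}
z\cdot z'=\int_0^R\mu_t\cdot\Big(z'+\int_0^tu_sds\Big)dt-(\varphi,u),\\
(\varphi,\varphi)+\frac1A\int_0^R|\mu_t|^2_{\Sigma^{-1}}dt\le|z|^2_{\underline f_R^{-1}} .
\end{gather*}
Write $\mu=\kappa z$. Taking $u=0$ gives $\int\kappa\,dt=I$. Taking $z'=0$ and using $(\varphi,u)\le\Cc(u)+\frac12(\varphi,\varphi)$ gives \eqref{eq: kappa}.
\end{proof}

\subsection{The lower bound}\label{sec: lower}

We write $\Ent(\Q)$ for the relative entropy of $\Q$ with respect to $\P$. We use the following classical facts, see \cite{Leh} and, for the representation property, \cite[Theorem III.5.24]{JS}.
\begin{itemize}
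\item If $B$ is a Brownian motion and $h$ is progressively measurable on some filtered space, the law $\Q$ of $B+\int_0^\cdot h\,dt$ satisfies $\Ent(\Q)\le\frac12\E\int_0^T|h|^2dt$.
\item If $\Ent(\Q)<\infty$, then $W=B+\int_0^\cdot h\,dt$ for a $\Q$-Brownian motion $B$, with $\Ent(\Q)=\frac12\E^\Q\int_0^T|h|^2dt$. Up to a constant, every $\Q$-martingale is a stochastic integral against $B$.
\end{itemize}

\begin{proposition}\label{prop: lower}
$\liminf_{\eps\to0}p^\eps(x)\ge\vrm(x)$.
\end{proposition}

\begin{proof}
{\bf a.} Write a control for $\vrm$ in the form $dM=(\sigma(M)+b)dB$. Its reward is continuous in $b\in L^2$. We may thus assume that $b$ is bounded and vanishes near $T$, hence on $[T-R\eps,T]$ for small $\eps$. Define
$$
m_t:=\frac1\eps\int_0^t\kappa^{M_s}_{(t-s)/\eps}\,b_s\,dB_s,\qquad S^\eps:=x+\int_0^\cdot m_tdt+\int_0^\cdot\sigma(S^\eps_t)dB_t .
$$
The profiles have integral $I$, so the stochastic Fubini theorem gives $\E|\int_0^tm\,ds-\int_0^tb\,dB|^2\le C\eps$. By Gronwall's lemma, $\E|S^\eps_t-M_t|^2\le C\eps$ for all $t$.

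The process $S^\eps$ is the unaffected price driven by $B+\int_0^\cdot\sigma(S^\eps)^{-1}m\,dt$. Evaluate an arbitrary strategy $(y,u)$ along this path. The inequality $\log\E[e^F]\ge\E^\Q[F]-\Ent(\Q)$ shows that its certainty equivalent loss is at least
\begin{equation}\label{eq: lower}
\E\Big[g(S^\eps_T)-\int_0^TY\cdot m\,dt+\Cc^\eps(u)-\frac\eps{2A}\int_0^T|m|^2_{\Sigma(S^\eps)^{-1}}dt\Big].
\end{equation}

\noindent{\bf b.} We have $\E|m_t|^4\le C\eps^{-2}$, and $m_t$ is an integral over $[(t-R\eps)^+,t]$. Up to errors $o(1)$, we can therefore replace $S^\eps_t$ by $M_{(t-R\eps)^+}$ in the last term, apply It\^o's isometry, and then replace $M_{(t-R\eps)^+}$ by $M_s$. This gives
$$
\eps\,\E\int_0^T|m|^2_{\Sigma(S^\eps)^{-1}}dt=\E\int_0^T\!\!\int_0^R|\kappa^{M_s}_rb_s|^2_{\Sigma(M_s)^{-1}}dr\,ds+o(1).
$$

\noindent{\bf c.} Project the $\Hc$-valued random variable $u$ on the stochastic integrals against $B$. Since $u$ is adapted, we can write
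$$
u_t=\frac1\eps\int_0^t\upsilon^s_{(t-s)/\eps}dB_s+u^\perp_t ,
$$
where $\upsilon^s$ is supported in $[0,(T-s)/\eps]$, and $u_t^\perp$ is orthogonal to all such integrals. Apply $\Cc$ to matrix-valued functions by summing over columns. It\^o's isometry, $\Cc^\eps\ge0$ and $\E[m_t]=0$ yield
\begin{align*}
\E[\Cc^\eps(u)]&\ge\E\int_0^T\Cc(\upsilon^s)ds,\\
\E\int_0^TY\cdot m\,dt&=\E\int_0^T\!\!\int_0^R\kappa^{M_s}_rb_s\cdot\Big(\int_0^r\upsilon^s_{r'}dr'\Big)dr\,ds .
\end{align*}
We now apply \eqref{eq: kappa} to each column. Uniformly in $(y,u)$, \eqref{eq: lower} is at least
$$
\E\Big[g(M_T)-\int_0^T\Big(\frac12|b|^2_{f(M)^{-1}}+\eta|b|^2\Big)ds\Big]-o(1).
$$
Since $\eta$ and $b$ are arbitrary, the result follows.
\end{proof}

\subsection{The upper bound}

Since $H=0$ and $\Cc\ge0$, the loss $\Xi$ is convex in $(y,u)$. It has exponential moments of all orders, and $p^\eps(x)\ge\E[g(S_T)]$ by Jensen's inequality.

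\begin{lemma}\label{lem: minimax}
For each $\eps$, there is a measure $\Q$ of finite entropy such that
$$
p^\eps(x)\le\E^\Q[\Xi(y,u)]-\frac\eps A\Ent(\Q)\quad\mbox{for all }(y,u)\in\R^d\times\Ac .
$$
\end{lemma}

\begin{proof}
For a fixed $(y,u)$, the measures that satisfy this inequality form a sublevel set of the entropy relative to the measure with density proportional to $e^{A\Xi(y,u)/\eps}$. Their densities form a weakly compact subset of $L^1(\P)$. It is thus enough to consider finitely many losses $\Xi_1,\dots,\Xi_n$.

Let $(\lambda_i)$ minimize $\frac\eps A\log\E\exp(\frac A\eps\sum\lambda_i\Xi_i)$ over the simplex. By convexity of $\Xi$, the minimum is at least $p^\eps(x)$. It equals $\E^\Q[\sum\lambda_i\Xi_i]-\frac\eps A\Ent(\Q)$, where $\Q$ has density proportional to $\exp(\frac A\eps\sum\lambda_i\Xi_i)$. The first order condition gives $\E^\Q[\Xi_j]\ge\E^\Q[\sum\lambda_i\Xi_i]$ for all $j$.
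\end{proof}

From now on, expectations are taken under this measure, which depends on $\eps$. We write
$$
dS=m\,dt+\sigma(S)dB,\qquad M_t:=\E[S_T|\Fc_t]=M_0+\int_0^t\alpha\,dB,\qquad D:=M-S .
$$
Taking $u=0$ and an arbitrary $y$ in Lemma \ref{lem: minimax} shows that $M_0=x$. Taking $y=0$ gives
\begin{equation}\label{eq: dual ineq}
p^\eps(x)\le\E\Big[g(M_T)-\int_0^TY\cdot m\,dt+\Cc^\eps(u)-\frac\eps{2A}\int_0^T|m|^2_{\Sigma(S)^{-1}}dt\Big].
\end{equation}
By density, this holds for all progressively measurable $u\in L^2(dt\otimes\Q)$. Note also that $\E\int_0^TY\cdot m\,dt=\E\int_0^Tu\cdot D\,dt$.

\begin{proposition}\label{prop: upper}
We have
\begin{equation}\label{eq: apriori}
\sup_{\eps\le1}\E\int_0^T|\alpha|^2dt<\infty,\qquad\lim_{\eps\to0}\E\int_0^T|D|^2dt=0,
\end{equation}
and $\limsup_{\eps\to0}p^\eps(x)\le\vrm_{\bar\gamma}(x)$.
\end{proposition}

\begin{proof}
{\bf a.} Let $\theta$ be square integrable. Let $(\chi^s)_{s\le T}$ be a progressively measurable choice among the profiles $k^x$ and $\bar k^{(T-s)/\eps}$ of Lemma \ref{lem: profiles}, the latter being used for $s>T-R\eps$. Set
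$$
u_t:=\frac1\eps\int_0^t\chi^s_{(t-s)/\eps}\theta_sdB_s,\qquad Z_t:=\int_0^t\Big(I-\int_0^{(t-s)/\eps}\chi^s_rdr\Big)\theta_sdB_s .
$$
Then $Y+Z=\int_0^\cdot\theta\,dB$, and $Z_t$ is an integral over $[(t-R\eps)^+,t]$. Since $\int_0^Tm\,dt=\int_0^T(\alpha-\sigma(S))dB$,
$$
\E\int_0^T(Y+Z)\cdot m\,dt=\E\int_0^T\theta\cdot(\alpha-\sigma(S))dt .
$$
We bound $Z\cdot m$ by Young's inequality. Then \eqref{eq: dual ineq} and It\^o's isometry give
\begin{equation}\label{eq: test}
p^\eps(x)\le\E\Big[g(M_T)+\int_0^T\Big(\Cc(\chi^t\theta_t)+\frac A{2\eps}|Z_t|^2_{\Sigma(S_t)}-\theta_t\cdot(\alpha_t-\sigma(S_t))\Big)dt\Big].
\end{equation}

\noindent{\bf b.} First take $\chi^s=\bar k^{(T-s)/\eps}$ and $\theta=\bar\gamma(\alpha-\sigma(S))$, with $\eta$ small. Use $\Sigma\le\bar\Sigma$, It\^o's isometry and \eqref{eq: kbar} to get
$$
p^\eps(x)\le\E\Big[g(M_T)-\frac14\int_0^T|\alpha-\sigma(S)|^2_{\bar\gamma}dt\Big].
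$$
Since $g$ is Lipschitz and $p^\eps(x)$ is bounded below, the first part of \eqref{eq: apriori} follows. By \eqref{eq: dual ineq}, we then have $\E[\int_0^Tu\cdot D\,dt-\Cc^\eps(u)]\le C$ for all $u$.

The spectral density of $\Cc^\eps$ is $\eps K(\eps\,\cdot)$. Splitting the frequencies at $|\eps\omega|=\eps^{1/4}$ gives $\Cc^\eps(u)\le c_\eps\int_0^T|u|^2dt$, where
$$
c_\eps:=C\Big(\sqrt\eps+\int_{|\omega|\le\eps^{1/4}}|K|\,d\omega\Big)\to0 .
$$
The choice $u=D/(2c_\eps)$ proves the second part of \eqref{eq: apriori}.

\noindent{\bf c.} Now fix $\eta>0$ and $n\ge1$. Let $\Oc:=\{|\alpha_s|\le n,\ s\le T-R\eps\}$ and $b:=\alpha-\sigma(M)$. Choose
$$
(\chi^s,\theta_s):=\big(k^{M_s},f(M_s)^{-1}b_s\big)\ \mbox{ on }\Oc,\qquad(\chi^s,\theta_s):=\big(\bar k^{(T-s)/\eps},\bar\gamma b_s\big)\ \mbox{ on }\Oc^c .
$$
Let $Z^1$ and $Z^2$ be the contributions of $\Oc$ and $\Oc^c$ to $Z$. With constants depending on $(n,\eta)$, we have $\E|Z^1_t|^4\le C\eps^2$ and $\E\int_0^T|Z^2|^2dt\le C\eps$. By Doob's inequality,
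\begin{equation}\label{eq: window}
\E\int_0^T\sup_{(t-R\eps)^+\le s\le t}|M_s-M_{(t-R\eps)^+}|^2dt\le C\eps .
\end{equation}
Set $\Sigma^-_t:=\Sigma(M_{(t-R\eps)^+})$. Then
$$
|Z|^2_{\Sigma(S)}\le|Z^1|^2_{\Sigma^-}+|Z^2|^2_{\bar\Sigma}+2Z^2\cdot\Sigma^-Z^1+|\Sigma(S)-\Sigma^-|\,|Z^1+2Z^2|\,|Z^1| .
$$
By \eqref{eq: apriori} and \eqref{eq: window}, the bounded process $\Sigma(S)-\Sigma^-$ tends to $0$ in $L^4(dt\otimes\Q)$. By H\"older's inequality, the last term has an expected integral $o(\eps)$. The third term has mean zero, because $Z^1_t$ and $Z^2_t$ are stochastic integrals over disjoint subsets of $[(t-R\eps)^+,t]$. To the first two terms we apply It\^o's isometry. In the first one we then replace $\Sigma^-_t$ by $\Sigma(M_s)$, which costs $o(\eps)$ by \eqref{eq: window}.

Combining \eqref{eq: test} with \eqref{eq: k}, \eqref{eq: kbar} and \eqref{eq: apriori}, we obtain
$$
p^\eps(x)\le\E\Big[g(M_T)-\frac12\int_0^T\big(|b|^2_{f(M)^{-1}}\1_\Oc+|b|^2_{\bar\gamma}\1_{\Oc^c}\big)dt\Big]+C\eta+o(1),
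$$
where $C$ does not depend on $(n,\eta)$.

\noindent{\bf d.} Adjoin an independent Brownian motion, and exchange its increments with those of $B$ on $\Oc^c$. This represents $M$ as the state process of $\vrm_{\bar\gamma}$ for the control $(\alpha\1_\Oc,\alpha\1_{\Oc^c})$. Its expected penalty differs from the one above by at most
$$
C\,\E\int_0^T(1+|\alpha|)\1_{\Oc^c}dt\le C\big(n^{-1}+\sqrt{R\eps}\big).
$$
We conclude by letting $\eps\to0$, then $n\to\infty$ and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: locvol}]
The two bounds are Propositions \ref{prop: lower} and \ref{prop: upper}.

\noindent(i) Since $\bar\gamma\le f^{-1}$, It\^o's formula and \eqref{eq: hamiltonian} give $\vrm_{\bar\gamma}\le v(0,\cdot)$. The coefficient $(I-f\dxx v)^{-1}\sigma$ is bounded and continuous on $[0,T)\times\R^d$. The driftless equation with this volatility thus has a weak solution, whose reward is $v(0,x)$. Hence $\vrm=\vrm_{\bar\gamma}=v(0,\cdot)$.

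\noindent(ii) Write $a:=A\sigma(S)^2$. If $G=0$, take $u=D/(\eps\Lambda)$ in \eqref{eq: dual ineq}. The integrand subtracted from $g(M_T)$ becomes
$$
\frac{D^2}{2\eps\Lambda}+\frac{\eps m^2}{2a}\ge\frac{Dm}{\sqrt{a\Lambda}} .
$$
In the exponential case, let $\rho':=\rho/\eps$ and $u=(\dot J+\rho'J)/\lambda$, where $J$ is adapted, with bounded derivative, and $J_0=J_T=0$. Then $J$ is the impact generated by $u$, and
$$
\E\Big[\int_0^TYm\,dt-\Cc^\eps(u)\Big]=\frac1\lambda\E\int_0^T\big(J(m+\rho'D)-\rho'J^2\big)dt .
$$
Such processes are dense among the square integrable adapted ones. Optimizing over $J$, the subtracted integrand becomes
$$
\frac{(m+\rho'D)^2}{4\lambda\rho'}+\frac{\eps m^2}{2a}\ge\frac{1+\sqrt{1+2\lambda\rho/a}}{2\lambda}\,Dm .
$$
In both cases, \eqref{eq: AC OW} below shows that $p^\eps(x)\le\E[g(M_T)-\int_0^TDm/f(S)\,dt]$.

Let $\Phi''=1/f$. The process $\Phi(M)-\Phi(S)-\Phi'(S)D$ vanishes at times $0$ and $T$. Its local martingale part has an integrand bounded by $C|D|(1+|\alpha|)$, so it is a martingale. It\^o's formula gives
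\begin{align*}
\E\int_0^T\frac{Dm}{f(S)}dt&=\E\int_0^T\Big(\frac{\alpha^2}{2f(M)}-\frac{\alpha\sigma(S)}{f(S)}+\frac{\sigma(S)^2}2\Big(\frac1{f(S)}-\Phi'''(S)D\Big)\Big)dt\\
&\ge\E\int_0^T\Big(\frac{(\alpha-\sigma(M))^2}{2f(M)}-C|D|(1+|\alpha|)\Big)dt .
\end{align*}
By \eqref{eq: apriori}, $\limsup p^\eps(x)\le\vrm(x)$.

\noindent(iii) We may assume $\sigma>0$ and, by Remark \ref{rem: convex kernel}, $\bar\gamma=1/f$. A control $(\alpha,\beta)$ can be replaced by $(\sqrt{\alpha^2+\beta^2},0)$ without changing $M$, for another Brownian motion. Since $(\sqrt{\alpha^2+\beta^2}-\sigma)^2\le(\alpha-\sigma)^2+\beta^2$, we get $\vrm_{\bar\gamma}=\vrm$.
\end{proof}

\section{Examples}\label{sec: examples}

We compute the impact coefficient for one asset, and write $a:=A\sigma^2$.

\subsection{Temporary and permanent impact}

Take $\Lambda>0$ and $G=H\equiv\lambda\ge0$. This is the model of \cite{BLZ17} with constant coefficients and an additional charge on the speed of trading. We have
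$$
\Ec_t(z,u)=\frac12\int_t^T(\Lambda u^2+aZ^2)ds-\frac\lambda2(Z_T^2-z^2).
$$
Let $\lambda_*:=\sqrt{a\Lambda}$. Since $\Lambda u^2+aZ^2\ge2\lambda_*|uZ|$, with equality for $u=\lambda_*Z/\Lambda$, condition (N) holds if and only if $\lambda\le\lambda_*$. For $\lambda<\lambda_*$, $f$ solves $\dot f=(f-\lambda)^2/\Lambda-a$ with $f(T)=0$, so that
$$
f(t)=\lambda+\lambda_*\tanh\Big(\frac{\lambda_*(T-t)}\Lambda-{\rm artanh}\frac\lambda{\lambda_*}\Big).
$$
Far from maturity, the effective impact is $\lambda+\sqrt{a\Lambda}$. In this Markovian case, \eqref{eq: pxy} can be checked by substitution. The function $\psi(t,x,y):=w(t,x-f(t)y)+f(t)y^2/2$ solves the dynamic programming equation
$$
\partial_t\psi+\frac{\sigma^2}2\dxx\psi+\frac a2(\dx\psi-y)^2-\frac1{2\Lambda}\big(\partial_y\psi+\lambda(\dx\psi-y)\big)^2=0 .
$$

\subsection{Transient impact}

\begin{proposition}\label{prop: formula}
Under \eqref{eq: spectral},
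$$
f_\infty(\sigma^2)=\frac a{2\pi}\int_\R\log\Big(1+\frac{\omega^2K(\omega)}a\Big)\frac{d\omega}{\omega^2},
$$
where $K$ is taken even.
\end{proposition}

\begin{proof}
Let ${\mathbb H}^2$ be the Hardy space of Fourier transforms of $L^2(\R_+)$. The substitution $\omega=-1/\nu$, $h(\nu)=i\omega\hat Z(\omega)$ is a unitary map of ${\mathbb H}^2$. With $s(\nu):=K(-1/\nu)/\nu^2$, Lemma \ref{lem: long} becomes
$$
f_\infty(\sigma^2)=\min_{h\in{\mathbb H}^2}\frac1{2\pi}\int_\R\big(s|1-h|^2+a|h|^2\big)d\nu .
$$
If $s\ge0$ is even, bounded and integrable, this minimum equals $\frac a{2\pi}\int\log(1+s/a)d\nu$. This is the Yovits--Jackson formula for causal filtering in white noise \cite{YJ,Sny}. It applies to $s\wedge n$, which is integrable because $K$ is locally integrable. The minimizers are bounded in ${\mathbb H}^2$. By weak lower semicontinuity and monotone convergence, the minima increase to $f_\infty(\sigma^2)$ as $n\to\infty$. It remains to change variables back.
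\end{proof}

For a temporary impact, $K=\Lambda$. For $\Lambda=0$ and $G(t)=\lambda e^{-\rho t}$, $K=2\lambda\rho/(\rho^2+\omega^2)$. We find, respectively,
\begin{equation}\label{eq: AC OW}
f_\infty=\sqrt{a\Lambda}\qquad\mbox{and}\qquad f_\infty=\frac{2\lambda}{1+\sqrt{1+2\lambda\rho/a}} .
\end{equation}
In the second case, $f_\infty\to\lambda$ as $A\to\infty$, whatever the value of $\rho$. This agrees with the finding of \cite{BLZ17} that resilience does not affect the almost sure price. For a finite risk aversion, resilience lowers the effective impact.

Finally, let $\Lambda=0$ and $G(t)=\lambda t^{-\vartheta}$ with $0<\vartheta<1$. Then $K=c_\vartheta\lambda|\omega|^{\vartheta-1}$, where $c_\vartheta:=2\Gamma(1-\vartheta)\sin(\pi\vartheta/2)$ and $\Gamma$ is Euler's function. Hence
$$
f_\infty=\frac{(c_\vartheta\lambda)^{\frac1{1+\vartheta}}\,(A\sigma^2)^{\frac\vartheta{1+\vartheta}}}{\sin\big(\pi/(1+\vartheta)\big)} .
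$$

\section{Appendix}

We collect the standard properties of \eqref{eq: w} that were used above. Let $({\sf P}_t)$ be the semigroup of $\sigma W$. By a solution, we mean a continuous function with bounded gradient such that
$$
w(t,\cdot)={\sf P}_{T-t}g-\frac12\int_t^T{\sf P}_{s-t}\big[\dx w\cdot\dot f\,\dx w\big](s,\cdot)\,ds .
$$

\begin{lemma}\label{lem: w}
If $\dot f$ is bounded and measurable, then \eqref{eq: w} has a unique solution. It satisfies $|\dx w|\le L$ and $|\dxx w(t,\cdot)|\le C(T-t)^{-1/2}$. On $[0,T-\delta]\times\R^d$, its space derivatives of all positive orders are bounded. Together with $w$, they are Lipschitz in time there, and It\^o's formula applies to them.
\end{lemma}

\begin{proof}
Multiply the quadratic term by a smooth compactly supported function of $\dx w$, equal to $1$ on the ball of radius $L$. Since $|\dx{\sf P}_t\varphi|\le Ct^{-1/2}\sup|\varphi|$, the modified equation has a unique solution, by a contraction argument on $\dx w$.

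Assume first that $g$ is smooth, with bounded derivatives of all positive orders. Difference quotients and the singular Gronwall lemma show that $w$ has the same property. Then $\dx w$ solves a linear parabolic equation with bounded drift and no zero order term. Hence $|\dx w|\le L$, and the cut-off is inactive. Differentiating the integral form of this linear equation gives, for $n(t):=\sup|\dxx w(t,\cdot)|$,
$$
n(t)\le CL(T-t)^{-1/2}+C\int_t^T(s-t)^{-1/2}n(s)ds .
$$
Therefore $n(t)\le C(T-t)^{-1/2}$. The same argument, restarted from $T-\delta/2$, bounds each higher derivative on $[0,T-\delta]$ in terms of the lower ones.

These bounds depend on $g$ only through $L$. By the maximum principle, two solutions differ by at most the uniform distance between their terminal conditions. The general case follows by mollifying $g$. Uniqueness is obtained by enlarging the cut-off. Finally, by the equation, the time derivatives of $w$ and of its space derivatives are bounded and Lipschitz in space on $[0,T-\delta]\times\R^d$. This is enough for It\^o's formula.
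\end{proof}

\end{document}
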